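\documentclass[11pt, letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Odd}{\mathrm{odd}}
\newcommand{\Even}{\mathrm{even}}
\newcommand{\OL}[1]{\overline{#1}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\level}{\mathsf{level}}
\newcommand{\vol}{\mathsf{vol}}
\newcommand{\ten}{\mathsf{ten}}
\newcommand{\parent}{\mathsf{p}}
\newcommand{\EP}{\mathsf{EP}}
\newcommand{\Aug}{\mathsf{Aug}}

\title{One Order for Edges and States:\\A Short Proof of the Structure Theorem\\for Shortest Augmenting Paths}
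\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The classical $O(m\sqrt{n})$-time approach to maximum cardinality matching repeatedly augments along a maximal set of disjoint shortest augmenting paths.
Izumi, Kitamura, and Yamaguchi (2025) showed that, in a general graph, such a set can be read off from any maximal set of disjoint \emph{double paths} in an acyclic digraph, where neither alternation nor blossoms play a role.

We give a shorter, self-contained proof of this structure theorem, for the same transformation and with the same running time.
The original proof orders the edges by a quantity called the level.
We extend this order to \emph{states}, that is, to pairs of a vertex and a parity.
A single exchange lemma then bounds the levels of edges on a shortest alternating path by the level of the state in which the path ends.
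One application of the lemma shows that the transformation produces shortest augmenting paths, and a second shows that it preserves maximality.
\end{abstract}

\section{Introduction}

\subsection{Background}

Let $G$ be a graph with $n$ vertices and $m$ edges.
Hopcroft and Karp~\cite{HK73} showed that a maximum cardinality matching of $G$ is reached after $O(\sqrt{n})$ phases if each phase augments along a maximal set of vertex-disjoint shortest augmenting paths.
For bipartite graphs, a phase amounts to finding a maximal set of disjoint paths in a layered digraph.
General graphs are harder, because a prefix of a shortest alternating path need not be shortest for its parity.
Edmonds' blossom shrinking~\cite{Edmonds} finds augmenting paths but does not control their lengths.
Micali and Vazirani~\cite{MV80} obtained an $O(m\sqrt{n})$-time algorithm by forming blossoms in a carefully chosen order.
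Its correctness rests on an extensive theory of nested blossoms~\cite{Vaz24}.

Izumi, Kitamura, and Yamaguchi~\cite{IKY25}, building on~\cite{KI22,IKY24}, recovered much of the bipartite picture.
Once the lengths of shortest odd and even alternating paths are known, their structure theorem reduces a phase to a problem about ordinary paths in an acyclic digraph.
Their proof is much shorter than the theory in~\cite{Vaz24}, but it still passes through sixteen intermediate statements.

\subsection{Our Results}

We give a simpler proof of that theorem, which is Theorem~1.1 of~\cite{IKY25}.
The formal statement is in Section~\ref{subsec:maximal}.

\begin{theorem}[informal]\label{thm:main}
Let $M$ be a matching of $G$, and let $U$ be its set of free vertices.
Let $H$ be the digraph in which each vertex $v$ points to its predecessors on the shortest alternating paths from $U$ to $v$.
A \emph{double path} consists of a suitable edge outside $H$ and two disjoint paths of $H$ that lead from its endpoints to $U$.
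Then a simple recursive procedure efficiently turns every maximal set of vertex-disjoint double paths into a maximal set of vertex-disjoint shortest augmenting paths.
\end{theorem}

The proof, given in Section~\ref{sec:proof}, starts from the definitions and uses no result of matching theory.
It differs from the original in three ways.
\begin{enumerate}
\item We give a \emph{level} to every pair of a vertex and a parity, on the scale already used for edges.
In~\cite{IKY25}, a path to $t$ is measured against the lowest non-tree edge entering a subtree rooted at $t$, and several lemmas are needed to compare such edges for different subtrees.
Our level is an explicit formula that does not depend on a tree, and the comparisons we need follow from one triangle inequality.
\item One exchange lemma (Lemma~\ref{lma:exchange}) replaces the three separate rerouting arguments in Lemmas~3.3, 3.4, and~3.15 of~\cite{IKY25}.
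\item We identify a fixed set of \emph{heavy} vertices that the transformation never skips.
The heavy vertices of a maximal set of double paths already meet every shortest augmenting path.
This statement is stronger than maximality, and its proof needs neither the case distinction nor the cut-vertex argument of~\cite{IKY25}.
\end{enumerate}
Table~\ref{tab:compare} matches the parts of the two proofs.
As in~\cite{IKY25}, the transformation receives the distances that define $H$ as part of its input.
The computation of these distances, the search for double paths, and the distributed and streaming applications are separate results of~\cite{IKY25}, which we do not revisit.

\begin{table}[t]
\centering
\caption{The two proofs of Theorem~\ref{thm:main}.}
\label{tab:compare}
\smallskip
\small
\begin{tabular}{lll}
\hline
Task & In~\cite{IKY25} & In this paper \\
\hline
Local comparisons & Lemmas 3.1, 3.2, 3.5, 3.7 & Lemma~\ref{lma:local} \\
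Bounds from shortest paths & Lemmas 3.3, 3.4, 3.6, 3.15 & Lemma~\ref{lma:exchange} \\
Shortest alternating paths & Theorem 2.3, Corollary 3.9 & Lemmas~\ref{lma:glue}, \ref{lma:canonical}, Corollary~\ref{cor:cut} \\
Double path to augmenting path & Theorem 3.14 & Lemma~\ref{lma:lift} \\
Augmenting path to double path & Lemmas 3.8, 3.16, Corollary 3.17 & Lemma~\ref{lma:project} \\
Paths that meet a double path & Lemma 3.18, Case 2 of the proof & no separate case \\
Implementation & Lemma 3.10 & Lemma~\ref{lma:procedure} \\
\hline
\end{tabular}
\end{table}

\subsection{Related Works}

\paragraph{Alternating Base Trees}
These trees and a first notion of edge level are due to Kitamura and Izumi~\cite{KI22}.
The edge levels used here, the recursive path construction, and the gluing step in Lemma~\ref{lma:glue} come from~\cite{IKY24}.
From~\cite{IKY25} we take the double paths and two proof devices.
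One is to reroute at the vertex of a subpath that is closest to the free vertices (their Lemma~3.15), and the other is to choose new parents along an augmenting path (their Lemma~3.16).
Case~2 of their final proof also observes, for one particular vertex, that the transformation cannot skip it.
Iwata and Yamaguchi~\cite{IY19} had earlier studied unorthodox paths relative to a shortest-path tree in group-labeled graphs.
Hamada and Iwata~\cite{HI26} recently extended the properties of incoming edges to linear matroid parity, where one shortest augmenting path is sought at a time.
We know of no proof of Theorem~\ref{thm:main} other than the original one.

\paragraph{The Micali--Vazirani Theory}
The notion of tenacity is taken from~\cite{MV80,Vaz24}.
There, the edges of $H$ are called props, the other edges are called bridges, and the volume of an edge is also called its tenacity.
Our exchange lemma is a relative, for edges, of Vazirani's theorem on limited BFS-honesty~\cite{Vaz24}.
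That theorem says that a shortest odd or even path to $t$ reaches each of its vertices of tenacity at least that of $t$ by a prefix that is shortest for its parity.
Our heavy vertices play the role of the vertices that remain when all blossoms of tenacity less than the shortest augmenting path length have been shrunk into their bases.

\paragraph{Other Matching Algorithms}
Gabow and Tarjan~\cite{GT91} and Gabow~\cite{Gabow17} reach the $O(m\sqrt{n})$ bound through weighted matching.
Mehlhorn and Nobahari~\cite{MN26} remove linear programming duality from Gabow's algorithm.
These works contract nested blossoms and then search for augmenting paths in the contracted graph, so their reduction differs from Theorem~\ref{thm:main}.
A randomized almost-linear-time algorithm has also been announced~\cite{OAI26}.

\section{Technical Outline}

This section defines the objects in the theorem and then describes the proof.
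Sections~\ref{subsec:notation}--\ref{subsec:double} follow the definitions of~\cite{IKY25}.

\subsection{Notations and Terminologies}\label{subsec:notation}

The graph $G$ is simple and has no isolated vertex, and all paths are simple.
For a path $P$, we write $|P|$ for its length, $\OL{P}$ for its reverse, and $P[x,y]$ for its subpath from $x$ to $y$.
Concatenation is denoted by $\circ$.
A path is \emph{alternating} if its edges are alternately in and outside $M$.
It is \emph{augmenting} if, in addition, it joins two distinct vertices of the set $U$ of free (unmatched) vertices.
We assume that an augmenting path exists, let $2\ell+1$ be the minimum length of one, and put
\[
L = 2\ell+5 .
\]

We add a root $f$ and, for each $u \in U$, a vertex $u'$, a non-matching edge $\{f,u'\}$, and a matching edge $\{u',u\}$.
The words ``free'' and ``augmenting'' keep referring to the original graph.
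Thus a shortest augmenting path closes through $f$ to a cycle of length $L$.

For $\theta \in \{\Odd,\Even\}$, a \emph{$\theta$-path to $v$} is an alternating path from $f$ to $v$ whose length has parity $\theta$.
Its $i$-th edge is a matching edge exactly when $i$ is even.
We set $\rho(e)=\Odd$ for a matching edge $e$ and $\rho(e)=\Even$ for any other edge, so that $e$ is of the right type to continue a $\rho(e)$-path.
Let $\dist^{\theta}(v)$ be the minimum length of a $\theta$-path to $v$, or $\infty$ if there is none.
We delete the vertices for which both distances are infinite, since no alternating path from $f$ and no augmenting path meets them.

The parity with the smaller distance is the \emph{orthodox} parity $\alpha(v)$ of $v$, and the other is the \emph{unorthodox} parity $\beta(v)$.
The two distances are abbreviated to $\dist^{\alpha}(v)<\dist^{\beta}(v)$.
Taking prefixes gives the following fact.
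\begin{itemize}
\item[(F1)] Every vertex $x \neq v$ on a shortest $\alpha(v)$-path to $v$ satisfies $\dist^{\alpha}(x)<\dist^{\alpha}(v)$.
\end{itemize}
Let $\EP(v)$ be the set of last edges of shortest $\alpha(v)$-paths to $v$.
Every $e \in \EP(v)$ has $\rho(e)=\beta(v)$.
An edge that lies in none of the sets $\EP(v)$ is \emph{critical}.

\subsection{Alternating Base Trees and Canonical Paths}

\begin{definition}[alternating base tree]
An \emph{alternating base tree (ABT)} $T$ is formed by choosing one edge $\{\parent(v),v\} \in \EP(v)$ for every vertex $v \neq f$.
\end{definition}

By (F1), $\dist^{\alpha}(\parent(v))<\dist^{\alpha}(v)$.
Hence $T$ is a spanning tree rooted at $f$, in which $\parent(v)$ is the parent of $v$.
We write $T(t)$ for the subtree rooted at $t$, and also for its vertex set.
Every ABT contains all the added edges, and its subtrees $T(u)$, $u \in U$, partition the original vertices.

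An \emph{incoming edge} of $T(t)$ is a non-tree edge with exactly one endpoint in $T(t)$.
For $t \neq f$, the only other edge leaving $T(t)$ is $\{\parent(t),t\}$, and a path uses it at most once.
This gives a second fact.
\begin{itemize}
\item[(F2)] Let $t \neq f$, and let $P$ be a path from $f$ with no incoming edge of $T(t)$.
If $P$ ends outside $T(t)$, then it avoids $T(t)$.
Otherwise it steps from $\parent(t)$ to $t$ and stays in $T(t)$ from then on.
\end{itemize}

\begin{definition}[volume and level of an edge]
For $e=\{y,z\}$, let
\begin{align*}
\vol(e) &= \dist^{\rho(e)}(y)+\dist^{\rho(e)}(z)+1, \\
\level(e) &= \bigl(\vol(e),\ \max\{\dist^{\rho(e)}(y),\dist^{\rho(e)}(z)\}\bigr).
\end{align*}
Levels are compared lexicographically.
A \emph{minimum incoming edge (MIE)} of $T(t)$ is an incoming edge of $T(t)$ of least level.
\end{definition}

Given $T$, fix an arbitrary MIE $e^*(t)$ for every subtree $T(t)$ that has an incoming edge.
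When $\dist^{\theta}(t)<\infty$, the \emph{canonical path} $R(t,\theta)$ is defined as follows.
The path $R(f,\Even)$ is the single vertex $f$.
For $t \neq f$,
\begin{align}
R(t,\alpha(t)) &= R(\parent(t),\beta(t)) \circ \{\parent(t),t\}, \label{eq:orth}\\
R(t,\beta(t)) &= Y \circ e \circ \OL{Z}[z,t], \label{eq:unorth}
\end{align}
where $e=e^*(t)=\{y,z\}$ with $z \in T(t)$, $Y=R(y,\rho(e))$, and $Z=R(z,\rho(e))$.
Lemma~\ref{lma:canonical} shows that this recursion is well defined.

\subsection{Double Paths and Their Transformation}\label{subsec:double}

The \emph{alternating base DAG} $H$ is the digraph on the original vertices that has an arc $(v,w)$ whenever $v \notin U$ and $\{w,v\} \in \EP(v)$.

\begin{definition}[double path]
A \emph{double path} is a tuple $D=(P,Q,y,z)$ in which $\{y,z\}$ is a critical edge of volume $L$, and $P$ and $Q$ are vertex-disjoint paths of $H$ from $y$ and from $z$ to $U$.
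The \emph{vertices} of $D$ are those of $P$ and $Q$, and its \emph{ends} are the last vertices of $P$ and $Q$.
An ABT \emph{respects} $D$ if every arc of $P$ and $Q$ leads from a vertex to its parent.
\end{definition}

Parents can be chosen independently of each other, so every set $\Dcal$ of vertex-disjoint double paths is respected by some ABT $T$.\footnote{In~\cite{IKY25}, the edge $\{y,z\}$ must also be \emph{crossable}, meaning that some ABT places $y$ and $z$ below different free vertices. An ABT respecting $D$ does so, and hence the two definitions agree.}
Let $D=(P,Q,y,z) \in \Dcal$ have ends $u_1 \in V(P)$ and $u_2 \in V(Q)$.
With $e=\{y,z\}$, $Y=R(y,\rho(e))$, and $Z=R(z,\rho(e))$, define
\begin{equation}\label{eq:aug}
\Aug(D)=Y[u_1,y] \circ e \circ \OL{Z}[z,u_2],
\qquad
\Aug(\Dcal)=\{\Aug(D) \mid D \in \Dcal\}.
\end{equation}
Section~\ref{sec:details} confirms that $\Aug(D)$ is the output of the procedure \textsc{DoubleToAug} of~\cite{IKY25}.

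\subsection{An Overview of the Proof}

The proof rests on the following extension of volumes and levels.

\begin{definition}[volume and level of a state]
A \emph{state} is a pair $(v,\theta)$ of a vertex and a parity.
Let
\[
\vol(v,\theta)=\dist^{\alpha}(v)+\dist^{\theta}(v),
\qquad
\level(v,\theta)=\bigl(\vol(v,\theta),\ \dist^{\theta}(v)\bigr).
\]
Given an ABT, a $\theta$-path to $v$ is \emph{tame} if it has length $\dist^{\theta}(v)$ and each of its non-tree edges has level less than $\level(v,\theta)$.
\end{definition}

An edge $e=\{y,z\}$ is at least as high in this order as the states $(y,\rho(e))$ and $(z,\rho(e))$.
By the exchange lemma, a state $(t,\beta(t))$ of finite distance is strictly higher than the edge $e^*(t)$.
Levels therefore decrease along the recursion, and all canonical paths turn out to be tame.
In particular, the non-tree edges of $Y$ and $Z$ in~\eqref{eq:unorth} are too low to be incoming edges of $T(t)$.
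This is why their concatenation is simple.

\begin{definition}[heavy vertex]
The \emph{tenacity} of $v$ is $\ten(v)=\vol(v,\beta(v))=\dist^{\Odd}(v)+\dist^{\Even}(v)$.
An original vertex $v$ is \emph{heavy} if $\ten(v) \ge L$, where $\ten(v)=\infty$ is allowed.
\end{definition}

Every free vertex $u$ is heavy.
Indeed, $\dist^{\Even}(u)=2$, and an $\Odd$-path to $u$ consists of two added edges followed by an augmenting path, so $\dist^{\Odd}(u) \ge 2\ell+3$.
We show that $\Aug(D)$ contains all heavy vertices of $D$, although it may skip other vertices of $D$.
We then show that a shortest augmenting path avoiding the heavy vertices of $\Dcal$ yields a further double path.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Canonical Paths Are Tame}

The first two lemmas compare edges with states. They involve no tree.

\begin{lemma}\label{lma:local}
Every edge $e=\{w,v\}$ has the following properties.
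\begin{itemize}
\item[(P1)] $\dist^{\alpha}(v) \le \dist^{\rho(e)}(w)+1$, with equality if and only if $e \in \EP(v)$.
\item[(P2)] $\level(v,\rho(e)) \le \level(e)$. If $e \in \EP(v)$, then $\level(e)=\level(v,\beta(v))$.
\item[(P3)] If $e$ is critical and $\vol(e)<\infty$, then $\vol(v,\rho(e))<\vol(e)$.
\end{itemize}
\end{lemma}

\begin{proof}
A shortest $\rho(e)$-path to $w$, if there is one, either passes through $v$ or extends by $e$ to an alternating path to $v$.
This proves the inequality in (P1) and shows that equality implies $e \in \EP(v)$.
Conversely, if $e$ ends a shortest $\alpha(v)$-path to $v$, then deleting it gives $\dist^{\rho(e)}(w) \le \dist^{\alpha}(v)-1$.
Adding $\dist^{\rho(e)}(v)$ to both sides of (P1) yields (P2) and (P3).
For the equality in (P2), note that $e \in \EP(v)$ gives $\rho(e)=\beta(v)$ and $\dist^{\rho(e)}(w)<\dist^{\beta}(v)$.
\end{proof}

\begin{lemma}[exchange lemma]\label{lma:exchange}
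Let $P=x_0,e_1,x_1,\dots,e_q,x_q$ be a shortest $\theta$-path to $t$, and let $1 \le i \le q$.
If $\dist^{\alpha}(x_k)<i$ for some $k \ge i$, then $\level(e_i)<\level(t,\theta)$.
\end{lemma}

\begin{proof}
Choose $k \in \{i,\dots,q\}$ minimizing $\dist^{\alpha}(x_k)$, and let $W$ be a shortest $\alpha(x_k)$-path to $x_k$.
Then $|W|<i$ and $|W| \le \dist^{\alpha}(t)$.
By (F1), $W$ meets $P[x_i,t]$ only in $x_k$.

If $|W|$ had the parity of $k$, then $W \circ P[x_k,t]$ would be a $\theta$-path to $t$ shorter than $P$.
Hence $|W|$ has the parity of $k-1$, and $W \circ \OL{P}[x_k,x_i]$ is an alternating path.
Its length $|W|+k-i$ has the parity of $i-1$, which is $\rho(e_i)$.
This path and $P[f,x_{i-1}]$ show that
\[
\dist^{\rho(e_i)}(x_i) \le |W|+k-i<q
\qquad\text{and}\qquad
\dist^{\rho(e_i)}(x_{i-1}) \le i-1<q .
\]
Thus $\vol(e_i) \le |W|+k \le \dist^{\alpha}(t)+q=\vol(t,\theta)$, and the second entry of $\level(e_i)$ is less than $q=\dist^{\theta}(t)$.
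\end{proof}

In the rest of this subsection, $T$ is an arbitrary ABT with an arbitrary choice of MIEs.

\begin{lemma}\label{lma:glue}
Let $e=\{y,z\}$ be an MIE of $T(t)$ with $z \in T(t)$, and let $Y$ and $Z$ be tame $\rho(e)$-paths to $y$ and $z$.
Then $Z$ contains $t$, and $Y \circ e \circ \OL{Z}[z,t]$ is a $\beta(t)$-path to $t$ of length at most $\vol(e)-\dist^{\alpha}(t)$.
Its non-tree edges have level at most $\level(e)$.
\end{lemma}

\begin{proof}
By tameness and Lemma~\ref{lma:local}~(P2), the non-tree edges of $Y$ and $Z$ have level less than $\level(e)$.
So none of them is an incoming edge of $T(t)$.
By (F2), $Y$ avoids $T(t)$, while $Z$ enters $T(t)$ by $\{\parent(t),t\}$ and stays there.
The concatenation is therefore a simple path, and it alternates because $Y$ and $Z$ are $\rho(e)$-paths.
Its length is $\vol(e)-|Z[f,t]|$.
Here $\vol(e)$ is odd, and $Z[f,t]$ is an $\alpha(t)$-path because its last edge is in $\EP(t)$.
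This gives both the parity and the length bound.
\end{proof}

\begin{lemma}\label{lma:canonical}
If $\dist^{\theta}(t)<\infty$, then $R(t,\theta)$ is well defined and is a tame $\theta$-path to $t$.
\end{lemma}

\begin{proof}
We use induction on $\level(t,\theta)$.
The claim is trivial for $t=f$, so let $t \neq f$.

\textbf{(Case 1)} $\theta=\alpha(t)$.
By Lemma~\ref{lma:local}~(P1), $\dist^{\beta(t)}(\parent(t))=\dist^{\alpha}(t)-1$.
The state $(\parent(t),\beta(t))$ thus has volume at most $2\dist^{\alpha}(t)-2<\vol(t,\theta)$, and its canonical path is tame by induction.
That path is too short to contain $t$.
Appending the tree edge $\{\parent(t),t\}$ gives a tame $\theta$-path to $t$.

\textbf{(Case 2)} $\theta=\beta(t)$.
Take any shortest $\theta$-path $x_0,e_1,x_1,\dots,e_q,x_q$ to $t$, and let $x_i$ be its first vertex in $T(t)$.
If $x_i=t$, then $i=\dist^{\beta}(t)>\dist^{\alpha}(t)$.
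Otherwise $i \ge \dist^{\alpha}(x_i)>\dist^{\alpha}(t)$.
Lemma~\ref{lma:exchange} with $k=q$ therefore gives $\level(e_i)<\level(t,\theta)$.
The edge $\{\parent(t),t\}$ has level exactly $\level(t,\theta)$ by Lemma~\ref{lma:local}~(P2), so $e_i$ is an incoming edge of $T(t)$.
Hence $e=e^*(t)=\{y,z\}$ exists, and
\[
\level(y,\rho(e)),\ \level(z,\rho(e)) \ \le\ \level(e)\ <\ \level(t,\theta).
\]
In particular, $\vol(e) \le \ten(t)<\infty$.
By induction, $R(y,\rho(e))$ and $R(z,\rho(e))$ are tame.
By Lemma~\ref{lma:glue}, \eqref{eq:unorth} is a $\theta$-path to $t$ of length at most $\ten(t)-\dist^{\alpha}(t)=\dist^{\theta}(t)$ whose non-tree edges have level at most $\level(e)$.
So it is tame.
\end{proof}

\begin{corollary}\label{cor:cut}
Every incoming edge of $T(t)$ has volume at least $\ten(t)$.
In particular, if $t$ is heavy, then every such edge has volume at least $L$.
\end{corollary}

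\begin{proof}
It suffices to consider an MIE $e=\{y,z\}$ of finite volume.
Lemma~\ref{lma:canonical} supplies tame $\rho(e)$-paths to $y$ and $z$, and Lemma~\ref{lma:glue} gives $\dist^{\beta}(t) \le \vol(e)-\dist^{\alpha}(t)$.
\end{proof}

\subsection{Lifting a Double Path}

\begin{lemma}\label{lma:lift}
Let $T$ be an ABT that respects a double path $D$ with ends $u_1$ and $u_2$.
Then $\Aug(D)$ is a shortest augmenting path between $u_1$ and $u_2$.
It lies in $T(u_1) \cup T(u_2)$ and contains every heavy vertex of $D$.
\end{lemma}

\begin{proof}
Let $D=(P,Q,y,z)$, and let $e$, $Y$, and $Z$ be as in~\eqref{eq:aug}.
Since $Y$ is tame and $e$ is critical, Lemma~\ref{lma:local}~(P3) shows that the non-tree edges of $Y$ have volume at most $\vol(y,\rho(e))<L$.
Let $v$ be a heavy vertex of $P$, so that $y \in T(v)$.
By Corollary~\ref{cor:cut}, $Y$ has no incoming edge of $T(v)$.
By (F2), it steps from $\parent(v)$ to $v$ and then stays in $T(v)$.

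For $v=u_1$, this says that $Y$ begins with $f,u_1',u_1$ and that $Y[u_1,y]$ lies in $T(u_1)$.
Hence $Y[u_1,y]$ has length $|Y|-2$ and contains all heavy vertices of $P$.
The same holds for $Z$, $u_2$, and $Q$.
Since $T(u_1)$ and $T(u_2)$ are disjoint, $\Aug(D)$ is an augmenting path of length $\vol(e)-4=2\ell+1$.
\end{proof}

\subsection{Preserving Maximality}\label{subsec:maximal}

The next lemma goes in the opposite direction.

\begin{lemma}\label{lma:project}
Let $X$ be a shortest augmenting path from $u_1$ to $u_2$.
Let $T$ be an ABT that contains $\EP(v) \cap E(X)$ for every heavy vertex $v$ of $X$.
Then $T$ respects a double path with ends $u_1$ and $u_2$.
\end{lemma}

\begin{proof}
Close $X$ to the cycle $x_0,e_1,x_1,\dots,e_L,x_L$ with $x_0=x_L=f$.
Deleting an edge $e_i$ of $X$ from this cycle leaves two $\rho(e_i)$-paths from $f$, so
\begin{equation}\label{eq:cycle}
\dist^{\rho(e_i)}(x_{i-1}) \le i-1
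\qquad\text{and}\qquad
\dist^{\rho(e_i)}(x_i) \le L-i .
\end{equation}
Call an edge of $X$ \emph{crossing} if its endpoints lie in different subtrees $T(u)$, $u \in U$.
There is at least one such edge.
It is an incoming edge of some $T(u)$, and $u$ is heavy.
By Corollary~\ref{cor:cut} and~\eqref{eq:cycle}, a crossing edge thus has volume exactly $L$, and both bounds in~\eqref{eq:cycle} are equalities for it.
A crossing edge is also critical.
Indeed, if it belonged to $\EP(v)$, then $\ten(v)=L$ by Lemma~\ref{lma:local}~(P2), and it would be a tree edge by assumption.

Suppose that $e_i$ and $e_j$ are both crossing, with $i<j$.
By equality in~\eqref{eq:cycle}, the path $x_0,\dots,x_{j-1}$ is a shortest $\rho(e_j)$-path to $x_{j-1}$.
It contains the critical edge $e_i$, and Lemma~\ref{lma:local}~(P1) gives $\dist^{\alpha}(x_i)<\dist^{\rho(e_i)}(x_{i-1})+1=i$.
Applying Lemma~\ref{lma:exchange} with $k=i$, and then Lemma~\ref{lma:local}~(P3) to $e_j$, we obtain the contradiction
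\[
L=\vol(e_i) \le \vol(x_{j-1},\rho(e_j))<\vol(e_j)=L .
\]
So there is exactly one crossing edge, and it joins some $y \in T(u_1)$ to some $z \in T(u_2)$.
Together with the tree paths from $y$ to $u_1$ and from $z$ to $u_2$, it forms the required double path.
\end{proof}

We can now state and prove the theorem in full.

\begin{maintheorem}[formal]
Let $\Dcal$ be a maximal set of vertex-disjoint double paths.
For every ABT $T$ respecting $\Dcal$ and every choice of MIEs, $\Aug(\Dcal)$ is a maximal set of vertex-disjoint shortest augmenting paths.
Given $\Dcal$ and the distances $\dist^{\theta}(\cdot)$, such a set can be computed in $O(m\log n)$ time.
\end{maintheorem}

\begin{proof}
The members of $\Dcal$ have pairwise distinct ends.
By Lemma~\ref{lma:lift}, $\Aug(\Dcal)$ therefore consists of vertex-disjoint shortest augmenting paths, and these cover all heavy vertices of $\Dcal$.
For maximality, it suffices to show that every shortest augmenting path contains a heavy vertex of $\Dcal$.

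Suppose that a shortest augmenting path $X$, from $u_1$ to $u_2$, contains none.
Each set $\EP(v) \cap E(X)$ has at most one edge, because $X$ alternates and $\rho$ is constant on $\EP(v)$.
Modify $T$ by letting every heavy vertex $v$ of $X$ choose this edge, if it exists.
None of these vertices lies on $\Dcal$, so the resulting ABT $T'$ still respects $\Dcal$.
By Lemma~\ref{lma:project}, $T'$ also respects a double path $D$ with ends $u_1$ and $u_2$.
These are heavy vertices of $X$, so neither is an end of a member of $\Dcal$.
Every double path respected by $T'$ lies in the two subtrees of $T'$ rooted at its ends.
Hence $D$ is disjoint from all members of $\Dcal$, contrary to the maximality of $\Dcal$.

The running time is established in the next section.
\end{proof}

\section{The Details of the Transformation}\label{sec:details}

A literal evaluation of~\eqref{eq:unorth} would build all of $Z$ and then discard $Z[f,t]$.
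Algorithm~\ref{alg:path}, the procedure of~\cite{IKY24,IKY25}, avoids this by stopping at a prescribed vertex $s$.

\begin{algorithm}[ht]
\caption{\textsc{PathConstruction}$(s,t,\theta)$, for a fixed ABT and fixed MIEs}
\label{alg:path}
\begin{algorithmic}[1]
\If{$s=t$} \Return $s$ \EndIf
\If{$\theta=\alpha(t)$} \Return $\textsc{PathConstruction}(s,\parent(t),\beta(t)) \circ \{\parent(t),t\}$ \EndIf
\State let $e=e^*(t)=\{y,z\}$, where $z \in T(t)$
\State $Y' \gets \textsc{PathConstruction}(s,y,\rho(e))$
\State $Z' \gets \textsc{PathConstruction}(t,z,\rho(e))$
\State \Return $Y' \circ e \circ \OL{Z'}$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lma:procedure}
Let $s \neq f$, $t \in T(s)$, and $\dist^{\theta}(t)<\infty$.
If $R=R(t,\theta)$ has no incoming edge of $T(s)$, then \textsc{PathConstruction}$(s,t,\theta)$ returns $R[s,t]$ in $O(|R[s,t]|+1)$ time.
\end{lemma}

\begin{proof}
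By (F2), $R$ contains $s$.
We again use induction on $\level(t,\theta)$ and may assume $s \neq t$.
If $\theta=\alpha(t)$, then $\parent(t) \in T(s)$.
If $\theta=\beta(t)$, then $\{y,z\}$ is a non-tree edge of $R$ with $z \in T(t) \subseteq T(s)$, so $y \in T(s)$.
The calls in lines~2 and~4 thus concern prefixes of $R$ that end in $T(s)$, and they satisfy the hypothesis.
So does the call in line~5, because $R(z,\rho(e))$ has no incoming edge of $T(t)$, as seen in the proof of Lemma~\ref{lma:glue}.
By~\eqref{eq:orth} and~\eqref{eq:unorth}, the output is $R[s,t]$.

Every call with $s \neq t$ contributes one edge of the output and makes at most two further calls.
It is enough to report these edges and order them at the end, so reversals cost nothing.
\end{proof}

The procedure \textsc{DoubleToAug} of~\cite{IKY25} calls Algorithm~\ref{alg:path} on $(u_1,y,\rho(e))$ and $(u_2,z,\rho(e))$, and joins the two results by the edge $e=\{y,z\}$ of the double path $D$.
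By the proof of Lemma~\ref{lma:lift}, both calls satisfy the hypothesis of Lemma~\ref{lma:procedure}.
The procedure therefore returns $\Aug(D)$.
The outputs for $D \in \Dcal$ are disjoint, so all these calls take $O(n)$ time in total.

It remains to find $T$ and the MIEs, which we do as in~\cite{IKY25}.
By Lemma~\ref{lma:local}~(P1), the distances give the sets $\EP(v)$, and hence an ABT respecting $\Dcal$, in $O(m)$ time.
We then process $T$ from the leaves upward, using meldable heaps keyed by level.
At a vertex $t$, we meld the heaps of its children and insert the non-tree edges incident to $t$.
We delete the minimum as long as both of its endpoints lie in $T(t)$, which preorder intervals let us test in constant time.
The remaining minimum, if any, is an MIE of $T(t)$.
Each non-tree edge is inserted twice, so the total time is $O(m\log n)$.
This completes the proof of Theorem~\ref{thm:main}.

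\section{Concluding Remarks}

Once states and edges are ordered on one scale, both halves of the structure theorem follow from the same exchange lemma.
The proof also contains the earlier structure theorem of~\cite{IKY24}, in the form of~\cite[Theorem~2.3]{IKY25}.
The non-tree edges of $R(t,\alpha(t))$ have volume at most $2\dist^{\alpha}(t)<\ten(t) \le \vol(e^*(t))$, and $e^*(t)$ is the unique highest non-tree edge of $R(t,\beta(t))$.

Lemmas~\ref{lma:lift} and~\ref{lma:project} further show that given pairs of free vertices can be joined by disjoint shortest augmenting paths exactly when they are the ends of disjoint double paths.
Indeed, one ABT can satisfy the hypothesis of either lemma for all members of a disjoint family at once.
It would be interesting to know whether levels of states also shorten the corresponding arguments for linear matroid parity~\cite{HI26}.

\end{document}
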